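\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SA}{\mathcal{A}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\SJ}{\mathcal{J}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\ST}{\mathcal{T}}
\newcommand{\SV}{\mathcal{V}}
\newcommand{\SX}{\mathcal{X}}
\newcommand{\SY}{\mathcal{Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\step}[1]{\medskip\noindent\textit{\textbf{#1}}\par\nopagebreak\smallskip}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
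\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Search bounds in arbitrary characteristic]{Search bounds for
separably rationally connected varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification: Primary 14M22, Secondary 14G05,
14G17, 11G50}

\begin{document}

\begin{abstract}
A search bound tells how far one has to look for a solution of a system of
equations. By a theorem of de Jong and Starr, a separably rationally
connected variety over the function field of a curve over an algebraically
closed field has a rational point. We prove that it has one of height at
most $c(h+g)$, where $h$ is the height of the equations and $g$ is the
genus of the curve. This holds in every characteristic, and $c$ depends
only on the degree of the equations and the number of variables. The point
can be made to pass through $m$ given points of good fibres at a cost linear
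in $m$. We also show that the order of the bound is optimal, and we
determine the families for which the genus can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of the smallest rational point of a separably
rationally connected variety over a function field. Our main interest is in
positive characteristic.

Throughout, $k$ is an algebraically closed field, $B$ is a smooth connected
projective curve of genus $g$ over $k$, and $K=k(B)$. We identify a point
$\sigma\in\PP^M(K)$ with a morphism $B\to\PP^M$. Its height is
$h(\sigma)=\deg\sigma^*\SO(1)$.

\begin{definition}
A scheme $X$ over a field is called SRC (separably rationally connected) if
it is smooth, projective and geometrically connected, and over the algebraic
closure there is a morphism $f:\PP^1\to X$ with $f^*T_X$ ample. Such an $f$
is called very free.
\end{definition}

\begin{definition}
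A variety of type $(M,D,h)$ over $K$ is an SRC subscheme $X\subset\PP^M_K$
that is cut out, as a scheme, by forms of degree $D$ whose coefficients are
global sections of a line bundle of degree at most $h$ on $B$. We denote by
$\SX$ its closure in $B\times\PP^M$. A point $b\in B$ is good if the fibre
$\SX_b$ is SRC.
\end{definition}

All but finitely many points of $B$ are good. A variety of type $(M,D,h)$
always has a rational point. This is due to Graber, Harris and Starr in
characteristic zero \cite{GHS}, and to de Jong and Starr in general
\cite{dJ-S}. By Noetherian induction, the height of the smallest point is
then bounded by some function of $M$, $D$, $h$ and $g$, but this argument
says nothing about the growth of that function. The problem of search
bounds (see \cite{Ma}) is to determine the growth. Since our heights are
logarithmic, a linear bound corresponds to what is called a polynomial
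search bound over a number field.

\begin{thmI}
Given $M$ and $D$ there is an integer $c$ with the following property. Let
$k$ be an algebraically closed field of any characteristic, let $B$ be a
curve of genus $g$ over $k$, and let $X$ be a variety of type $(M,D,h)$ over
$k(B)$. Let $b_1,\dots,b_m$ be distinct good points, $m\geq 0$, and let
$x_i\in\SX_{b_i}(k)$. Then there is $\sigma\in X(k(B))$ with
$\sigma(b_i)=x_i$ for all $i$ and
$$
h(\sigma)\leq c\,(h+g+m).
$$
\end{thmI}

The case $m=0$ is the search bound. The case $m=1$ shows that the points of
height at most $c(h+g+1)$ are Zariski dense in $X$.

The term $h$ is already needed when $X$ is a point. The next theorem shows
that the term $g$ is needed too. If $\SV\subset S\times\PP^M$ is a closed
subscheme and $u:B\to S$ is a morphism, a \emph{lift} of $u$ is a morphism
$\sigma:B\to\PP^M$ such that $(u,\sigma)$ factors through $\SV$.

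\begin{thmII}
Let $S$ be a smooth projective variety of dimension $n\geq2$ over $k$, and
let $L$ be a very ample line bundle. Let $\SV\subset S\times\PP^M$ be cut
out by forms of degree $D$ with coefficients in $H^0(S,L^a)$, and assume
that $\SV\to S$ has no rational section. Let $\epsilon>0$. If $e$ is large
enough, and $C\subset S$ is any smooth curve that is a complete
intersection of $n-1$ divisors in $|L^e|$, then every lift $\sigma$ of $C$
satisfies
$$
h(\sigma)\geq\Big(\frac{2}{(n-1)\,n!\,D^n}-\epsilon\Big)\,g(C).
$$
\end{thmII}

Here the height of the equations on $C$ grows like $e^{n-1}$, while $g(C)$
grows like $e^n$.

Linear bounds are classical for special varieties. For hypersurfaces of
degree $D\leq M$ one follows from Tsen's count of constants. For quadrics
there are the analogues of Cassels' theorem \cite{C} due to Prestel
\cite{Pr} and Pfister \cite{Pf}, and Hassett and Tschinkel \cite{H-T2} give
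effective estimates for quadric surface fibrations over finite fields.
Nagata \cite{N} proved that a ruled surface has a section of
self-intersection at most $g$, and Holla and Narasimhan \cite{H-N} extended
this to bundles of flag varieties. For a fibration with smooth total space,
Mori's bend and break turns any section into one whose relative
anticanonical degree is at most $g\dim X$. That is useful for Fano
fibrations, but in general the anticanonical degree does not control the
height. Theorem I assumes nothing about the canonical class, the form of
the equations or the singular fibres.

Our proof does not give an explicit value for $c$. Over a finite field of
constants it gives points only after an extension of that field (see
subsection \ref{finite}).

\section{Construction of small points}

The plan is as follows. A Weil restriction reduces the problem to lifting
curves in $\PP^n$ to one fixed family. There it is enough to lift the general
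curve of given genus and large degree. We degenerate that curve to a union of
$O(h+g)$ rational curves of fixed degree, lift each component with bounded
height, and deform.

Several of these techniques are borrowed. The smoothing of combs is due to
Koll\'ar, Miyaoka and Mori \cite{KMM}, and we use it in the form of
\cite{GHS} and \cite{H-T1}. Passing between sections over general curves and
over reducible ones is the method of Graber, Harris, Mazur and Starr
\cite{GHMS}. Weil restriction is the usual way of reducing the theorem of
\cite{GHS} to the case $B=\PP^1$. In \ref{bounded} we collect some
boundedness statements, in \ref{models} we build smooth models along a
section, and in \ref{main} we carry out the degeneration.

\subsection{Boundedness results}\label{bounded}

We will use three published results.

\smallskip
(F1) An SRC scheme over $k(B)$ has a rational point \cite{dJ-S}.

(F2) In a smooth projective family, the set of points with SRC fibre is
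open \cite[IV.3.11]{K}.

(F3) Any two distinct points of an SRC scheme of dimension at least $3$ over
$k$ lie on a very free curve that is embedded \cite[IV.3.9]{K}.
\smallskip

If $S$ is a locally closed subscheme of a projective space over $\ZZ$ or over
$k$, the height of a point of $S(K)$ is its height in that projective space.
On a product we take the sum of the heights.

\begin{lemma}\label{functorial}
For a morphism $\varphi:S\to S'$ of such schemes there is a constant $c$,
depending only on $\varphi$ and the embeddings, with
$h(\varphi(u))\leq c\,h(u)$ for all $u\in S(K)$.
\end{lemma}

\begin{proof}
Cover $S$ by finitely many open sets on which $\varphi$ is given by
homogeneous forms, and take the largest of their degrees.
\end{proof}

\begin{lemma}\label{generic}
Let $\SV\to S$ be a projective morphism with $S$ Noetherian and integral. If
the points with SRC fibre are dense in $S$, then the generic fibre is SRC.
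\end{lemma}

\begin{proof}
After shrinking $S$ the morphism is flat. Some fibre is smooth, so after
shrinking again the morphism is smooth. Now apply (F2).
\end{proof}

\begin{lemma}\label{bounds}
(i) There is $\kappa=\kappa(M,D)$ such that, if $X$ has type $(M,D,h)$ and $b$
is good, any two distinct points of $\SX_b\times\PP^3$ lie on an embedded very
free curve whose degree with respect to $\SO_{\PP^M}(1)$ is at most $\kappa$.

(ii) There is $h_0=h_0(M,D,h)$ such that every variety of type $(M,D,h)$ over
$k(t)$ has a point of height at most $h_0$.

Neither constant depends on $k$.
\end{lemma}

\begin{proof}
(i) Subschemes of $\PP^M$ cut out by forms of degree $D$ have finitely many
Hilbert polynomials, and $\SX$ is flat over $B$. Let $P$ be the scheme of
triples $(V,y,y')$, where $V\subset\PP^M$ is SRC with one of these
polynomials and $y\neq y'$ are points of $V\times\PP^3$. It is of finite type
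over $\ZZ$. Let $P_j$ be the set of triples for which there is an embedded
very free curve $f$ of degree at most $j$ through $y$ and $y'$. It is open,
because $H^1(f^*T_{V\times\PP^3}(-2))=0$. By (F3) the $P_j$ cover $P$, so one
of them equals $P$.

(ii) We may assume that there are $\binom{M+D}{M}$ forms, with coefficients
polynomials of degree at most $h$. Such systems are parametrized by an affine
space $P$ over $\ZZ$. Those having a nonzero solution in polynomials of degree
at most $j$, over an algebraically closed field of constants, form a closed
subset $P_j$. Let $P'$ be the closure of the set of systems that define an SRC
scheme. By lemma \ref{generic}, applied to the components of $P'\times\Aff^1$,
each generic point of $P'$ defines an SRC scheme. By (F1) it lies in some
$P_j$. Hence $P'\subset P_j$ for large $j$.
\end{proof}

\subsection{Smooth models and combs}\label{models}

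Let $Y\subset\PP^M_S$ be a closed subscheme that is smooth of relative
dimension $\rho$ over a dense open subset of $S$, and put $r=M-\rho$. Its
\emph{Jacobian ideal} $\SJ$ is the $\rho$-th Fitting ideal of $\Omega_{Y/S}$.
In an affine chart it is generated by the $r\times r$ minors of the Jacobian
matrix of the equations of $Y$. Its formation commutes with base change.

If $\sigma$ is a section of $Y$ over a smooth curve, and the generic fibre is
smooth, we write $T_\sigma\subset\sigma^*T_{\PP^M}$ for the subbundle of rank
$\rho$ that is generically the tangent space of the fibre.

The next lemma is a form of N\'eron's smoothening \cite[Chap.~3]{BLR} that
allows one parameter. The computation is the one in Tougeron's implicit
function theorem.

Let $R=k[[t]]$, or let $R=k$ and $t=0$. Let $A$ be the local ring of a smooth
curve over $R$ at a closed point of the special fibre, and put $\bar A=A/tA$.
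Let $x\in A$ reduce to a uniformizer of $\bar A$. Let $Y\subset\PP^M_A$ be a
closed subscheme that is smooth of relative dimension $\rho$ over $A[1/x]$. We
say that a point $s$ of $Y$ with values in $\bar A$ or in $A/x^N$ has
\emph{defect} $\mu$ if $\SJ$ pulls back to the ideal $(x^\mu)$, where $\mu<N$ in
the second case. For $s\in Y(A/x^N)$ of defect $\mu$, blow up $Y$ along
$s(\Spec A/x^\mu)$, and let $Y'$ be the open subset where $x^\mu$ generates the
exceptional ideal. We call $Y'$ the \emph{dilatation} along $s$. It coincides
with $Y$ over $A[1/x]$, and $Y'=Y$ if $\mu=0$.

\begin{lemma}\label{dilatation}
Let $s\in Y(A/x^N)$ have defect $\mu$, with $N\geq2\mu+1$. Let
$\sigma\in Y(\bar A)$ agree with $s$ over $\bar A/x^N$. Then $\sigma$ lifts to
$Y'$, the morphism $Y'\to\Spec A$ is smooth along this lift, and
$\sigma^*T_{Y'/A}=x^\mu T_\sigma$.
\end{lemma}

\begin{proof}
Take an affine chart with coordinates $y_1,\dots,y_M$ containing the closed
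point of $\sigma$, and let $I$ be the ideal of $Y$. There is a point of $A^M$
that reduces both to $s$ and to $\sigma$. We translate it to the origin. Then
$f(0)\in x^NA$ for all $f\in I$. By Nakayama's lemma the $r\times r$ Jacobian
minors at the origin generate $x^\mu A$. Since $A$ is local, one of them is a
generator. Say it is $\det Q$, where
$Q=(\partial f_i/\partial y_j(0))_{i,j\leq r}$ and $f=(f_1,\dots,f_r)\in I^r$.

The entries of $\adj(Q)\cdot\partial f/\partial y(0)$ are zero or, up to sign,
$r\times r$ minors. So they are divisible by $x^\mu$, and
$$
G(z)=x^{-2\mu}\adj(Q)\,f(x^\mu z)
$$
is a vector of $r$ polynomials with coefficients in $A$. We have
$G(0)\equiv0 \bmod x$, and $\partial G/\partial(z_1,\dots,z_r)$ at the origin
is a unit times the identity. Hence $V=\{G=0\}$ is smooth of relative dimension
$\rho$ over $A$ at the closed point $z=0$. Its local ring $O$ there is a
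regular domain in which $x\neq0$.

Over our chart $Y'=\Spec A[z]/I'$, where $I'$ is the kernel of the map to
$(A[y]/I)[1/x^\mu]$ sending $z$ to $y/x^\mu$. The entries of $G$ lie in $I'$,
so $Y'\subset V$, and the lift of $\sigma$ is $z=0$. Over $A[1/x]$ the scheme
$Y'$ is smooth of relative dimension $\rho$. Therefore it cuts out an open and
closed subscheme of $\Spec O[1/x]$. This subscheme contains the generic point
of $\sigma$, so it is everything. Thus $I'O[1/x]=0$, whence $I'O=0$, and $Y'=V$
near $z=0$.

Finally, $\sigma^*T_{Y'/A}$ is a saturated submodule of
$\bigoplus\bar A\,\partial/\partial z_j=x^\mu\bigoplus\bar A\,\partial/\partial y_j$
that agrees generically with $T_\sigma$. So it is $x^\mu T_\sigma$.
\end{proof}

We can now show that one rational point yields others, with prescribed values
and positivity, at a linear cost.

\begin{proposition}\label{comb}
There is $c_1=c_1(M,D)$ with the following property. Let $X$, $b_i$ and $x_i$
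be as in theorem I, let $\sigma_0\in X(K)$, and let $E$ be an effective divisor
on $B$. Then there is $\sigma\in X(K)$ such that $\sigma(b_i)=x_i$ for all $i$,
$H^1(B,T_\sigma(-E))=0$, and
$$
h(\sigma)\leq c_1\,(h+h(\sigma_0)+g+m+\deg E+1).
$$
\end{proposition}

\begin{proof}
Put $\eta=h(\sigma_0)$, $T=T_{\sigma_0}$, $\rho=\dim X$ and $r=M-\rho$.

\step{Step 1. A smooth model with bounded loss}

Let $\mu_b$ be the defect of the section $\sigma_0$ of $\SX$ at $b$, and let
$Z=\sum\mu_b\,b$. Note that $\mu_b=0$ if $b$ is good. Let $\SA$ be the line
bundle containing the coefficients of the equations of $X$. The differentials
of these equations give a map
$$
\sigma_0^*T_{\PP^M}\longrightarrow\bigoplus\SA\otimes\sigma_0^*\SO(D)
$$
of generic rank $r$, with kernel $T$. The equations vanish on $\SX$, so the
$r$-th exterior power of this map vanishes on $Z$. Therefore
$$
\deg(\sigma_0^*T_{\PP^M}/T)+\deg Z\leq r(h+D\eta).
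$$
Both terms on the left are nonnegative, because $\sigma_0^*T_{\PP^M}$ is
globally generated. Also, $h^0$ of a globally generated bundle is at most its
degree plus its rank. We obtain
\begin{equation}\label{estimates}
\deg Z\leq r(h+D\eta),\qquad \deg T\geq-r(h+D\eta),\qquad
h^0(T)\leq(M+1)\eta+M.
\end{equation}

Dilate $\SX$ along $\sigma_0$ at every point of $Z$, and let $W$ be the locus
where the result is smooth over $B$. It is quasi-projective and contains the
good fibres. Choose distinct points $o,o'\in\PP^3$. By lemma \ref{dilatation},
$(\sigma_0,o)$ is a section of $\pi:W\times\PP^3\to B$ with normal bundle
$$
\SN=T(-Z)\oplus\SO_B^{\oplus3}.
$$
Let $E'$ be the sum of $E$ and an effective divisor of degree $g+1$. By
(\ref{estimates}) and Riemann--Roch,
\begin{equation}\label{hone}
h^1(\SN(-E'))\leq c'\,(h+\eta+g+\deg E+1),
\end{equation}
where $c'$ depends only on $M$ and $D$.

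\step{Step 2. Attaching teeth}

By a \emph{tooth} we mean an embedded very free curve of degree at most
$\kappa$ in a good fibre of $\pi$ that meets our section. By lemma
\ref{bounds}(i) there is a tooth over $b_i$ through $(x_i,o')$. We attach these
$m$ teeth.

Given some teeth in distinct fibres, let $\SN^+$ be the sheaf of rational
sections of $\SN$ having at most simple poles at the points of attachment, with
polar parts tangent to the teeth. If $H^1(\SN^+(-E'))\neq0$, Serre duality gives
a nonzero map $\omega:\SN^+\to\Omega_B(E')$. Choose a new good point $b$ where
$\omega$ does not vanish. The tangent directions of the teeth over $b$ fill a
nonempty open set, since $H^1(f^*T_{\SX_b\times\PP^3}(-2))=0$ for a very free
curve $f$. So we can attach a tooth whose direction is not killed by $\omega$.
Then $\omega$ does not extend to the new sheaf $\SN^+$, and $h^1(\SN^+(-E'))$
drops. After at most $h^1(\SN(-E'))$ such steps we have a nodal curve $\Gamma$
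for which
$$
H^1(\SN^+(-E'))=0.
$$
For every $b\in B$ the divisor $E'-b$ is linearly equivalent to an effective
one. Hence $\SN^+$ is also globally generated.

\step{Step 3. Smoothing}

The normal bundle $\SN_\Gamma$ restricts to $\SN^+$ on the section, and it has
the analogous description on each tooth \cite[lemma 2.6]{GHS}. On a tooth it is
therefore an extension of $\SO(1)$ by the normal bundle of the tooth in its
fibre, so it is ample. Let $\Sigma$ be the sum of the points $(x_i,o')$. The
kernel of the restriction map $\SN_\Gamma(-\Sigma)\to\SN^+$ is a sum of ample
bundles on the teeth, each twisted down by at most two points, so it has no
$H^1$. It follows that
$$
H^1(\SN_\Gamma(-\Sigma))=H^1(\SN_\Gamma(-\Sigma)\otimes\pi^*\SO_B(-E))=0,
$$
and that $\SN_\Gamma(-\Sigma)$ is generated by global sections at the nodes.

Thus the Hilbert scheme of curves through $\Sigma$ is smooth at $\Gamma$, and a
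general deformation smooths all the nodes. Such a deformation is connected and
has degree one over $B$, so it is a section of $\pi$. Let $\sigma$ be its image
in $\SX$. Then $\sigma(b_i)=x_i$, and $H^1(\sigma^*T_{W/B}(-E))=0$ by
semicontinuity. The map $\sigma^*T_{W/B}\to T_\sigma$ is generically an
isomorphism, so $H^1(T_\sigma(-E))=0$. Finally
$$
h(\sigma)\leq\eta+\kappa\,\big(m+h^1(\SN(-E'))\big),
$$
and (\ref{hone}) gives the bound.
\end{proof}

\subsection{Degeneration and proof of main theorem}\label{main}

The central case is that of a family over a projective space.

\begin{proposition}\label{projective}
Let $\SY\subset\PP^n_k\times\PP^M_k$, $n\geq1$, be cut out by forms of bidegree
$(a,D)$. Let $\Delta\subset\PP^n$ be a nonempty reduced hypersurface of degree at
most $l$. Assume that $\SY$ is smooth with SRC fibres over
$\PP^n\setminus\Delta$, and that the Jacobian ideal of $\SY\to\PP^n$ contains
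$I_\Delta^l$. Then every morphism $u:B\to\PP^n$ has a lift $\sigma$ with
$$
h(\sigma)\leq c_2\,(h(u)+g),
$$
where $c_2$ depends only on $n$, $M$, $a$, $D$ and $l$.
\end{proposition}

\begin{remark}\label{wild}
To deform a lift together with $u$, one would like to work in a model of $\SY$
that is smooth over $\PP^n$. In positive characteristic there need not be any.
For instance, in characteristic $2$ the conic
$$
y_0^2+\alpha y_1^2+\beta y_2^2+xy_1y_2=0
$$
over $\Spec k[\alpha,\beta,x]$ is smooth for $x\neq0$. For $x=0$ it has no point
over the separable closure of $k(\alpha,\beta)$. So if a scheme smooth over the
base maps to this family, its fibre over the generic point of $\{x=0\}$ is empty.
For this reason we will construct a separate model for each deformation of $u$,
using generic flatness on spaces of jets.
\end{remark}

\begin{proof}[Proof of proposition \ref{projective}]
Put $N=2l+1$. Choose a hyperplane that is not a component of $\Delta$, let
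$\Aff^n$ be its complement, and let $\delta$ be an equation of $\Delta$ on
$\Aff^n$. By a jet we mean a morphism from $\Spec k[x]/x^N$.

\step{Step 1. Rational curves with general jets}

Let $J$ be the scheme of jets in $\Aff^n$ along which $\delta$ pulls back to $x$.
These jets are centred at smooth points of $\Delta$, and $J$ is smooth. For
$0\leq\mu\leq l$ let $J_\mu$ be the set of jets in $\SY$ that lie over $J$ and
along which $\SJ$ pulls back to $(x^\mu)$. It is locally closed in the jet scheme
of $\SY$, and we give it the reduced structure. Since $\delta^l\in\SJ$, every jet
of $\SY$ over $J$ lies in some $J_\mu$. By generic flatness there is a dense open
subset $J^\circ\subset J$ over which all the maps $J_\mu\to J$ are flat.

Let $\Mor$ be the variety of morphisms $\gamma:\PP^1\to\PP^n$ of degree $N$. It is
irreducible. We say that $\gamma$ is \emph{regular} if at every point
$b\in\gamma^{-1}(\Delta)$ we have $\gamma(b)\in\Aff^n$, the function
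$x=\delta\circ\gamma$ is a uniformizer, and the jet of $\gamma$ in the coordinate
$x$ lies in $J^\circ$.

We claim that a general $\gamma$ is regular. The jets of $\PP^n$ centred on
$\Delta$ form a hypersurface in the space of all jets. Those centred in $\Aff^n$
and transversal to $\Delta$ form a dense open subset of it, because $\Delta$ is
reduced. This subset is the product of $J$ with the group of changes of
parameter. So the jets excluded by the definition have codimension at least two.
For fixed $b$, the map taking $\gamma$ to its jet at $b$ is smooth, as
$H^1(\gamma^*T_{\PP^n}(-N))=0$. Hence the maps that fail to be regular at $b$ have
codimension at least two in $\Mor$. Letting $b$ vary proves the claim.

\step{Step 2. Lifts over a regular curve}

Let $\gamma$ be regular, and assume that it sends $0$, $1$ and $\infty$ outside
$\Delta$. The generic fibre of $\gamma^*\SY$ has type $(M,D,aN)$, and the points
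outside $\gamma^{-1}(\Delta)$ are good. Apply lemma \ref{bounds}(ii), and then
proposition \ref{comb} with
$$
E=l\,\gamma^*\Delta+[0]+[1]+[\infty],\qquad \deg E\leq l^2N+3.
$$
We get an integer $h_1$, depending only on $M$, $a$, $D$ and $l$, such that
$\gamma$ has a lift $\sigma$ with arbitrarily prescribed values at $0,1,\infty$
and with
\begin{equation}\label{piece}
h(\sigma)\leq h_1,\qquad H^1(\PP^1,T_\sigma(-E))=0.
\end{equation}

\step{Step 3. A nodal curve of genus $g$}

Let $\nu\geq\max(1,2g)$. Take a path with vertices $1,\dots,\nu$, and double the
edges $(1,2),(3,4),\dots,(2g-1,2g)$. This graph has no loops, its first Betti
number is $g$, and every vertex has valence at most three. Let $C_0$ be a nodal
curve with this dual graph, whose components are copies of $\PP^1$ glued at some
of the points $0,1,\infty$.

Assign a general point of $\PP^n$ to each node, and to each of the points
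$0,1,\infty$ that is not a node. Evaluation at these three points is a dominant
map $\Mor\to(\PP^n)^3$. So on every component there is a regular map taking the
assigned values. Choose a point of $\SY$ over each assigned point and apply
step 2. We obtain a morphism $u_0:C_0\to\PP^n$ of degree $\nu N$, and a lift
$\sigma_0$ of degree at most $\nu h_1$ that satisfies (\ref{piece}) on every
component. Note that $H^1(C_0,u_0^*\SO(1))=0$, because $N\geq3$.

\step{Step 4. The lift follows every deformation}

Let $u:C\to\PP^n$ be a flat projective deformation of $u_0$ over $R=k[[t]]$. We
claim that, after a finite extension of $R$, the lift $\sigma_0$ extends to a lift
of $u$.

The divisor $u^{-1}(\Delta)$ is a disjoint union of sections of $C\to\Spec R$, one
through each point $b\in u_0^{-1}(\Delta)$. Such a $b$ is a smooth point of $C_0$.
Putting $x=\delta\circ u$ we have $\SO_{C,b}/x^N=R[x]/x^N$. Thus $u$ defines an
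$R$-point of $J$, which lies in $J^\circ$ by regularity. The jet of $\sigma_0$ at
$b$ is a point of the special fibre of
$$
J_{\mu_b}\times_J\Spec R,
$$
where $\mu_b\leq l$ is the defect of $\sigma_0$ at $b$. This scheme is flat and of
finite type over $R$. Hence, after replacing $R$ by its normalization in a finite
(possibly inseparable) extension of its fraction field, it has a section through
that point. We do this for all $b$. The new ring is again a power series ring
over $k$.

The section is a point $s_b$ of $u^*\SY$ with values in $R[x]/x^N$, and it agrees
with $\sigma_0$ modulo $t$. Consider the pull-back of $\SJ$ along $s_b$. All its
elements are divisible by $x^{\mu_b}$, because the generic point of $\Spec R$ maps
to $J_{\mu_b}$. One of them has a unit as coefficient of $x^{\mu_b}$, because the
closed point does too. Therefore $s_b$ has defect $\mu_b$.

Dilate $u^*\SY$ along all the $s_b$, and let $W$ be the locus where the result is
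smooth over $C$. Since $N\geq2\mu_b+1$, lemma \ref{dilatation} shows that
$\sigma_0$ is a section of $W$ over $C_0$. It also shows that on each component
$\ST=\sigma_0^*T_{W/C}$ is $T_{\sigma_0}(-\sum\mu_b\,b)$. By (\ref{piece}), the
subsheaf of sections of $\ST$ vanishing at the nodes has no $H^1$. So
$H^1(C_0,\ST)=0$, and $\sigma_0$ extends successively to sections of $W$ over all
the curves $C\otimes R/t^i$. Compose them with $W\to\SY$. By Grothendieck's
existence theorem they come from a morphism $C\to\SY$ over $\PP^n$. This proves the
claim.

\step{Step 5. Specialization}

Let $\SQ$ be the stack of triples $(C,\SA,s)$, where $C$ is a connected projective
nodal curve of arithmetic genus $g$, $\SA$ is a line bundle of degree $\nu N$ with
$H^1(\SA)=0$, and $s\in H^0(\SA)^{n+1}$. It is a vector bundle over an open subset
of the universal Picard stack. So it is smooth over the stack of nodal curves, and
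the open substack $\SQ^\circ$ where $C$ is smooth and $s\neq0$ is dense. Moreover
$\SQ^\circ$ is irreducible, because the stack of smooth curves of genus $g$ is
irreducible in every characteristic \cite{D-M}.

Let $F_j$ be the equations of $\SY$. Let $\SQ'\subset\SQ^\circ$ be the set of
triples for which there are a line bundle $\SH$ of degree $\nu h_1$ and a nonzero
$y\in H^0(\SH)^{M+1}$ with $F_j(s,y)=0$ for all $j$. This says exactly that the
morphism defined by $s$ has a lift of height at most $\nu h_1$. The pairs
$(\SH,y)$, up to isomorphism, are parametrized by the relative Quot scheme of
subsheaves $\SH^{-1}\subset\SO_C^{M+1}$. It is proper, and the equations are closed
conditions on it. Hence $\SQ'$ is closed in $\SQ^\circ$.

Suppose $\SQ'\neq\SQ^\circ$. Then $\SQ^\circ\setminus\SQ'$ is open and dense in
$\SQ$. In a smooth chart, take a curve through the point given by $u_0$ that meets
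this open set. A formal branch of it is a deformation of $u_0$ over $k[[t]]$ whose
generic point is in $\SQ^\circ\setminus\SQ'$. This contradicts step 4. Therefore
$\SQ'=\SQ^\circ$.

Now let $u:B\to\PP^n$ be given. If it is constant, it has a constant lift.
Otherwise take $\nu=h(u)+2g$. Multiply the coordinates of $u$ by the canonical
section of an effective divisor of degree $\nu N-h(u)$. Since $\nu N>2g-2$, this
gives a point of $\SQ^\circ$. So $u$ has a lift of height at most
$\nu h_1\leq2h_1(h(u)+g)$.
\end{proof}

\begin{proof}[Proof of theorem I]
By proposition \ref{comb} it is enough to treat $m=0$. We may assume that
$X\neq\PP^M$, and that $X$ is defined by $\binom{M+D}{M}$ forms. Let $S$ be the
projective space over $\ZZ$ of their coefficients, and let
$\SV\subset S\times\PP^M$ be the universal family. Then $X$ is the fibre over a
point $u\in S(K)$ with $h(u)\leq h$.

We prove by Noetherian induction that for every reduced closed subscheme
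$S'\subset S$ there is a constant $c$, independent of $k$ and $B$, such that each
$u\in S'(K)$ with SRC fibre has a lift of height at most $c(h(u)+g)$. We may assume
that $S'$ is integral and that the points with SRC fibre are dense in it. Then the
generic fibre $V$ is SRC, by lemma \ref{generic}. By induction it suffices to treat
the points of some nonempty open subset $U\subset S'$.

Let $F'$ be the function field of $S'$, and let $F_0$ be its prime field. If $F'$
is algebraic over $F_0$, then every $u\in S'(K)$ is defined over $k$ and has a
constant lift. Otherwise, since $F_0$ is perfect, $F'$ is a finite separable
extension of a purely transcendental extension $F=F_0(t_1,\dots,t_n)$ with
$n\geq1$. Let $Y$ be the Weil restriction of $V$ from $F'$ to $F$
\cite[7.6]{BLR}. It is projective, and over $\bar F$ it is a product of conjugates
of $V$. So it is SRC. By adjunction there is an $F'$-morphism
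$$
Y\times_FF'\longrightarrow V.
$$

Embed $Y$ in some $\PP^{M'}_F$, cut it out by forms of one degree, and clear
denominators. We get $\SY\subset\PP^n_\Lambda\times\PP^{M'}$ with generic fibre $Y$,
where $\Lambda$ is $\FF_p$ or $\ZZ$. By (F2) there is a nonzero form $\delta_0$ of
positive degree such that $\SY$ is smooth with SRC fibres over $\{\delta_0\neq0\}$.
If $\Lambda=\ZZ$, we replace it by the localization at a nonzero coefficient of
$\delta_0$. The Jacobian ideal of $\SY$ contains $\delta_0^j$ for some $j\geq1$.
Hence, for every algebraically closed field $k$ over $\Lambda$, proposition
\ref{projective} applies to $\SY_k$ with $l=j\deg\delta_0$. Its constant $c_2$ does
not depend on $k$.

On a small enough open set $U\subset S'$, the functions $t_i$ define a morphism
$\tau:U\to\PP^n_\Lambda$, and the adjunction map extends to a $U$-morphism
$$
\psi:\SY\times_{\PP^n}U\longrightarrow\SV\times_SU.
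$$
Let $u\in U(K)$. By proposition \ref{projective}, $\tau(u)$ has a lift $y$ with
$h(y)\leq c_2(h(\tau(u))+g)$. Then $\psi(y,u)$ is a lift of $u$. Lemma
\ref{functorial}, applied to $\tau$ and $\psi$, bounds its height by a constant
times $h(u)+g$.
\end{proof}

\section{Properties of the bound}

\subsection{Dependence on the genus}

The proof of theorem II adapts the classical argument, going back to Max Noether,
that cuts out a linear series on a plane curve by curves of low degree.

\begin{proof}[Proof of theorem II]
Choose $e_1\geq1$ such that $H^i(S,L^{-j})=0$ for $i<n$ and $j\geq e_1$. The Koszul
resolution of $\SO_C$ shows that the restriction map
\begin{equation}\label{restriction}
H^0(S,L^j)\longrightarrow H^0(C,L^j)
\end{equation}
is bijective for $j\leq e-e_1$. Put $j=\lfloor(e-e_1-a)/D\rfloor$. We claim that
$h(\sigma)\geq h^0(S,L^j)$.

Suppose not. Write $\sigma=(y_0:\dots:y_M)$ with $y_i\in H^0(C,\sigma^*\SO(1))$ and,
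say, $y_0\neq0$. The divisor of $y_0$ has degree $h(\sigma)$, so some nonzero
$P_0\in H^0(S,L^j)$ vanishes on it. The sections $P_0y_i/y_0$ are regular on $C$, and
by (\ref{restriction}) they extend to sections $P_i\in H^0(S,L^j)$. If $F$ is one of
the equations of $\SV$, then $F(P_0,\dots,P_M)\in H^0(S,L^{a+Dj})$ vanishes on $C$.
Since $a+Dj\leq e-e_1$, it is zero. Then $(P_0:\dots:P_M)$ is a rational section of
$\SV\to S$, a contradiction.

The theorem follows from the claim, because as $e\to\infty$
$$
h^0(S,L^j)\sim\frac{e^n\,(L^n)}{n!\,D^n},\qquad
g(C)\sim\frac{(n-1)\,e^n\,(L^n)}{2},
$$
where $(L^n)$ is the degree of $S$.
\end{proof}

In characteristic different from $2$, the conic $z_0y_0^2+z_1y_1^2+z_2y_2^2=0$ over
$\PP^2$ has no rational section. On a smooth plane curve of large degree $e$ it has
type $(2,2,e)$, and all its points have height at least $(1/4-\epsilon)g$. In
characteristic $2$ one can use the conic of remark \ref{wild}, extended to $\PP^3$.
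So in no characteristic can the term $g$ of theorem I be replaced by $o(g)$.

We can also say exactly when the genus may be omitted.

\begin{corollary}
Let $S$ be a quasi-projective variety over $k$, and let $\SV\subset S\times\PP^M$ be
a closed subscheme. The following are equivalent.

(i) There is $c$ such that for every curve $B$ and every $u\in S(k(B))$, the fibre
$\SV_u$ has a rational point of height at most $c\,h(u)$.

(ii) For every point $s$ of the scheme $S$, the fibre $\SV_s$ has a point over the
residue field of $s$.
\end{corollary}

\begin{proof}
If (ii) holds, $S$ is a finite union of locally closed subsets over which $\SV$ has a
section. Then (i) follows from lemma \ref{functorial}.

Assume (i), and suppose that $\SV_s$ has no point over the residue field $F'$ of $s$.
By (i), the transcendence degree $n$ of $F'$ over $k$ is at least $2$. Write $F'$ as
a finite separable extension of $F=k(\PP^n)$. Let $\theta_i$ be a basis, and let
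$\theta_i^*$ be the dual basis for the trace form. Substitute
$y_j=\sum_iy_{ji}\theta_i$ in the equations of $\SV_s$ and expand in the basis. We
get forms over $F$ without a nontrivial zero. They define a family $\SV'\to\PP^n$
without a rational section.

Choose a dense open subset $U$ of the closure of $s$ that is finite \'etale over an
open subset of $\PP^n$, and over which the basis and the equations remain valid. Let
$C\subset\PP^n$ be a general complete intersection curve of type $(e,\dots,e)$. Its
preimage in $U$ is irreducible by Bertini's theorem. Let $B$ be its smooth
completion, and let $u\in S(k(B))$ be the resulting point. A fixed element of $F'$
satisfies a fixed monic equation over $F$, so it restricts to a function of degree
$O(e^{n-1})$ on $B$. In particular $h(u)=O(e^{n-1})$.

By (i), $\SV_u$ has a point whose coordinates $y_j$ are functions of degree
$O(e^{n-1})$. The trace from $k(B)$ to $k(C)$ does not increase the degree of a
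function. So the functions $y_{ji}=\operatorname{Tr}(y_j\theta_i^*)$ define a lift of
$C$ to $\SV'$ of height $O(e^{n-1})$. For large $e$ this contradicts theorem II.
\end{proof}

\subsection{Finite fields of constants}\label{finite}

Over $\FF_q(t)$ an SRC variety may have no rational point, as conics show. Theorem I
bounds the search for a point over an extension of the constants, uniformly in $q$.

\begin{corollary}
Let $X\subset\PP^M$ be an SRC scheme over $\FF_q(t)$, cut out by forms of degree $D$
whose coefficients are polynomials of degree at most $h$. Let $c$ be the constant of
theorem I. Then the forms have a nontrivial common zero in polynomials of degree at
most $ch$ over $\FF_{q^\nu}$, for some $\nu\leq D^{(M+1)(ch+1)}$.
\end{corollary}

\begin{proof}
The solutions of degree at most $ch$ form a projective scheme over $\FF_q$, defined
by forms of degree $D$ in $(M+1)(ch+1)$ variables. It is nonempty by theorem I. By
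B\'ezout's inequality it has an irreducible component of degree at most
$D^{(M+1)(ch+1)}$. If this component has positive dimension, cut it with a coordinate
hyperplane that does not contain it and take a component of the intersection. This
does not increase the degree. Repeating, we reach a closed point of the required
degree.
\end{proof}

We do not know whether $\nu$ can be bounded independently of $h$.

\begin{thebibliography}{GHMS}

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud,
\textit{N\'eron models}, Springer, 1990.

\bibitem[C]{C} J.W.S. Cassels, \textit{Bounds for the least solutions of
homogeneous quadratic equations}, Proc. Cambridge Philos. Soc. \textbf{51}
(1955), 262--264.

\bibitem[dJ-S]{dJ-S} A.J. de Jong and J. Starr, \textit{Every rationally
connected variety over the function field of a curve has a rational point},
Amer. J. Math. \textbf{125} (2003), 567--580.

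\bibitem[D-M]{D-M} P. Deligne and D. Mumford, \textit{The irreducibility of the
space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[GHMS]{GHMS} T. Graber, J. Harris, B. Mazur and J. Starr,
\textit{Rational connectivity and sections of families over curves}, Ann. Sci.
\'Ecole Norm. Sup. \textbf{38} (2005), 671--692.

\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \textit{Families of
rationally connected varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[H-N]{H-N} Y.I. Holla and M.S. Narasimhan, \textit{A generalisation of
Nagata's theorem on ruled surfaces}, Compositio Math. \textbf{127} (2001),
321--332.

\bibitem[H-T1]{H-T1} B. Hassett and Yu. Tschinkel, \textit{Weak approximation
over function fields}, Invent. Math. \textbf{163} (2006), 171--190.

\bibitem[H-T2]{H-T2} B. Hassett and Yu. Tschinkel, \textit{Spaces of sections of
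quadric surface fibrations over curves}, Contemp. Math. \textbf{564} (2012),
227--249.

\bibitem[K]{K} J. Koll\'ar, \textit{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \textit{Rationally
connected varieties}, J. Algebraic Geom. \textbf{1} (1992), 429--448.

\bibitem[Ma]{Ma} D.W. Masser, \textit{Search bounds for Diophantine equations},
in: A panorama of number theory or the view from Baker's garden, Cambridge Univ.
Press, 2002, 247--259.

\bibitem[N]{N} M. Nagata, \textit{On self-intersection number of a section on a
ruled surface}, Nagoya Math. J. \textbf{37} (1970), 191--196.

\bibitem[Pf]{Pf} A. Pfister, \textit{Small zeros of quadratic forms over
algebraic function fields}, Acta Arith. \textbf{79} (1997), 221--238.

\bibitem[Pr]{Pr} A. Prestel, \textit{On the size of zeros of quadratic forms over
rational function fields}, J. Reine Angew. Math. \textbf{378} (1987), 101--112.

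\end{thebibliography}

\end{document}
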